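\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\begin{document}

\title{What the Partial Sums of an Exchangeable Sequence Determine: Singular Mixtures and the Logarithmic Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous asked whether the laws of the partial sums, taken one at a time, determine an exchangeable sequence. We prove that for nonnegative sequences they always determine the singular part of the mixing measure. In particular, every mixture carried by a set of length zero is determined, and a counterexample on line segments shows that this is sharp. For signed sequences we find the exact tail condition under which all finite mixtures are determined. An iid sequence with a unimodal density $f$ and a fractional moment is determined among exchangeable sequences if and only if $\int\log f(x)\,(1+x^2)^{-1}dx=-\infty$.
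\end{abstract}

\section{Introduction}

When a family of integrals fails to determine a measure, it may still determine a large part of it. The classical example is the theorem of F. and M. Riesz: two complex measures on the circle with the same moments $\int z^n\,d\mu$, $n\ge0$, have the same singular part. We prove a theorem of this kind for a problem of Aldous \cite[p.~20]{A}.

\begin{q}\label{q1}
Two exchangeable sequences $X$ and $Y$ have partial sums $S_n$ and $T_n$, and $S_n=_dT_n$ for each $n$. Must $X$ and $Y$ have the same law?
\end{q}

Evans and Zhou \cite{EZ} gave a signed counterexample, and a positive answer for countable mixtures of nonnegative iid sequences. Lin \cite{L} gave a nonnegative counterexample, and positive answers when both sequences are mixtures from certain special families. His results suggest that small mixtures should be recoverable, but they do not say what ``small'' means. So we ask:

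\begin{q}\label{q2}
Which part of the mixing measure of a nonnegative exchangeable sequence can always be recovered from the laws of the $S_n$?
\end{q}

Let $\Theta_1,\Theta_2$ be the mixing measures of nonnegative sequences as in Question \ref{q1}, and let $\LL_\theta$ be the Laplace transform of a law $\theta$. Our main result, Theorem \ref{riesz}, is that \emph{for almost every $s$, the image of $|\Theta_1-\Theta_2|$ under $\theta\mapsto\LL_\theta(s)$ is absolutely continuous}. Nothing else is assumed about either sequence. It follows that the singular part of the mixing measure is determined, and that ``countable'' in the nonnegative theorem of Evans and Zhou can be replaced by ``of length zero''. It cannot be replaced by ``of finite length''.

Theorem \ref{blaschke} gives a test for full recovery which uses only the data. It is enough that the law of $\LL_\theta(s)$ have no uniform component for a set of $s$ with $\sum s/(1+s^2)=\infty$. No set with a finite sum is enough.

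For signed sequences there is a second obstruction, which is already present for a mixture with one component.

\begin{q}\label{q3}
Which random walks can be imitated, at every fixed time, by the partial sums of an exchangeable sequence that is not iid?
\end{q}

Theorem \ref{finite} shows that an iid sequence, or any finite mixture, is determined as soon as one of its two tails $\tau$ satisfies $\int_1^\infty x^{-2}\log\tau(x)\,dx=-\infty$. No weaker tail bound suffices, even if it is imposed on both sides. For unimodal densities with a fractional moment this answers Question \ref{q3} completely (Theorem \ref{krein}). We do not obtain a criterion that decides every exchangeable law.

Section 2 treats Question \ref{q2}. Its main tool is a rank theorem from geometric measure theory, applied to the successive derivatives of a random Laplace transform. Section 3 treats Question \ref{q3} and needs only the definitions from Section 2. Section 4 gives the consequences for mixtures of L\'evy processes. Each section begins with its definitions and preliminaries, and the answers are in the subsections.

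\section{The Nonnegative Exchangeability Problem}

Let $P(\R)$ be the Polish space of probability measures on $\R$, and $P^+$ the subset of those carried by $[0,\infty)$. By de Finetti's theorem, $X$ is conditionally iid given a random element $\alpha_1$ of $P(\R)$, its directing measure. The law $\Theta_1$ of $\alpha_1$ is the mixing measure. We write $\alpha_2,\Theta_2$ for the same objects attached to $Y$. Then $X=_dY$ if and only if $\Theta_1=\Theta_2$.

\begin{defn}
$Y$ \textbf{matches} $X$ if $S_n=_dT_n$ for all $n\ge1$. The sequence $X$ is \textbf{determined} if every real-valued exchangeable sequence that matches it has the law of $X$.
\end{defn}

Put $\LL_\theta(s)=\int e^{-sx}d\theta(x)$. For $0<b<\infty$ let $P_b=\{\theta\in P(\R):\LL_\theta(b)<\infty\}$. If $\theta\in P_b$, then $\LL_\theta$ is holomorphic and bounded by $1+\LL_\theta(b)$ on the strip $0<\Re s<b$, and its values there determine $\theta$. Our main theorem needs less than nonnegativity, namely
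\begin{equation}\label{H}
\sum_{n\ge1}\big(\E e^{-bS_n}\big)^{-1/(2n)}=\infty. \tag{$H_b$}
\end{equation}
This holds whenever $\LL_{\alpha_1}(b)$ is a bounded random variable. In particular, it holds for every $b$ if $X$ is nonnegative. The next lemma is a slight extension of the reduction used in \cite{L}.

\begin{lem}\label{reduce}
If $X$ satisfies \eqref{H} and $Y$ matches $X$, then $\Theta_1,\Theta_2$ are carried by $P_b$, and $\LL_{\alpha_1}(s)=_d\LL_{\alpha_2}(s)$ for $0<s\le b$. Conversely, nonnegative sequences match if this equality holds for all $s>0$.
\end{lem}

\begin{proof}
We have $\E e^{-sS_n}=\E[\LL_{\alpha_1}(s)^n]$, and similarly for $Y$. This gives the converse. It also shows that $(\E e^{-bS_n})^{1/n}$ is nondecreasing, hence finite for all $n$ under \eqref{H}. For $s\le b$, Jensen's inequality gives $\E e^{-sS_n}\le\max(1,\E e^{-bS_n})$. So the common moments of the nonnegative variables $\LL_{\alpha_1}(s)$ and $\LL_{\alpha_2}(s)$ satisfy Carleman's condition for the Stieltjes moment problem.
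\end{proof}

We write $\|\cdot\|$ for the total variation norm and $|A|$ for the Lebesgue measure of a set $A$. We will use the Lusin--Souslin theorem: an injective Borel map between standard Borel spaces has Borel image and Borel inverse.

\subsection{Known Results}

\begin{prop}[\cite{EZ}]\label{ez}
If $Y$ matches $X$, and $\Theta_1,\Theta_2$ are both purely atomic measures on $P^+$, then $X=_dY$.
\end{prop}

Evans and Zhou also treat countable mixtures whose components have finite moment generating functions on a common neighborhood of $0$. Condition \eqref{H} is one-sided, but it restricts growth, so we do not claim to contain that result in full.

\begin{prop}[\cite{L}]
There are matching sequences with values in $\{0,1,2,3\}$ and different laws.
\end{prop}

The mixing measures in Lin's example come from the Paley--Wiener theorem and have densities on the three-dimensional simplex. Lin also proves uniqueness within several classes, such as the convex hull of three elements of $P^+$. Recent work of Newman \cite{N} and of Zheng and Zhou \cite{ZZ} allows arbitrary competitors, as we do, but the data there are different: the joint law of finitely many coordinates.

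\subsection{The Singular Part is Always Determined}

\begin{defn}
A finite positive measure on $P_b$ is \textbf{regular} if its image under $\theta\mapsto\LL_\theta(s)$ is absolutely continuous for almost every $s\in(0,b)$. It is \textbf{singular} if it dominates no nonzero regular measure.
\end{defn}

For example, a measure is singular if its image is singular to Lebesgue measure for a set of $s$ of positive measure. Regularity passes to dominated measures and to countable sums of finite mass. So any finite measure $\Theta$ on $P_b$ has a Borel set of maximal mass on which it is regular. This gives a decomposition $\Theta=\Theta^{\rm reg}+\Theta^{\rm sing}$ into a regular and a singular measure. It is unique, because a regular and a singular measure have minimum zero and are therefore mutually singular.

\begin{thm}\label{riesz}
Let $X$ be nonnegative, or more generally satisfy \eqref{H}, and let $Y$ match $X$. Then $|\Theta_1-\Theta_2|$ is regular. Consequently
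\[
\Theta_1^{\rm sing}=\Theta_2^{\rm sing},
\]
and $X$ is determined if $\Theta_1$ is singular.
\end{thm}

The idea is to follow the graph of a random $\LL_\theta$ through a planar null set. We will show that on such a set the position determines the slope, the position and slope determine the second derivative, and so on. By analyticity the position then determines $\theta$, which leaves no room for cancellation between $\Theta_1$ and $\Theta_2$.

The first of these steps is a form of Alberti's rank-one theorem \cite{Al}; compare the tangent fields to null sets in \cite{ACP}. The later steps use its analog on Carnot groups, Lemma \ref{rank} below. That lemma is due in substance to De Philippis, Marchese, Merlo, Pinamonti and Rindler \cite{DMMPR}; see also \cite{DGMV}. We prove the form we need by a variant of the singular integral argument of De Philippis and Rindler \cite{DR}. For related results on orthogonal projections of measures, see Tasso \cite{T}.

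Fix $k\ge1$. On $G=\R^{k+1}$, with coordinates $(s,x_0,\dots,x_{k-1})$, consider the divergence-free vector fields
\[
Z_1=\partial_s+\sum_{j=0}^{k-2}x_{j+1}\partial_{x_j},\qquad Z_2=\partial_{x_{k-1}}.
\]
Identify $(x_j)$ with the polynomial $p(u)=\sum x_ju^j/j!$, and set
\[
(s,p)(t,q)=(s+t,\ p(\cdot+t)+q),\qquad D_r(s,p)=(rs,\ r^kp(\cdot/r)).
\]
This makes $G$ a stratified (Carnot) group with dilations $D_r$ and homogeneous dimension $Q=1+k(k+1)/2$. Lebesgue measure is invariant under translations on either side and under inversion. The fields $Z_1,Z_2$ are left invariant, are homogeneous of degree one, and generate the Lie algebra. We quote the following without proof.

\begin{lem}[\cite{F}, {\cite[Chapter 6]{FS}}]\label{folland}
There are kernels $K_1,K_2$ on $G$, smooth away from $0$ and homogeneous of degree $1-Q$, such that the operators $I_if=f*K_i$ satisfy
\[
f=I_1Z_1f+I_2Z_2f,\qquad \big|\{|I_iZ_jf|>\lambda\}\big|\le C\|f\|_{L^1}/\lambda
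\]
for all $f\in C_c^\infty(G)$, $\lambda>0$ and $i,j\in\{1,2\}$.
\end{lem}

The $K_i$ are right invariant derivatives of the fundamental solution of $Z_1^2+Z_2^2$, which for $k=1$ is the planar Laplacian. The inequality is the weak type $(1,1)$ bound for homogeneous singular integrals. By homogeneity, $K_i\in L^p_{\rm loc}$ for some $p>1$, which we fix.

\begin{lem}\label{estimate}
Let $\nu$, $e_{ij}$, $\beta_i$ be finite signed measures on $G$ with compact support. Suppose that $\nu$ is positive and carried by a Lebesgue null set, and that
\begin{equation}\label{system}
Z_i\nu=Z_1e_{i1}+Z_2e_{i2}+\beta_i,\qquad i=1,2,
\end{equation}
as distributions. Then $\|\nu\|\le C\|e\|$, where $\|e\|=\sum\|e_{ij}\|$ and $C$ depends only on $k$.
\end{lem}

\begin{proof}
Write $\|\beta\|=\|\beta_1\|+\|\beta_2\|$ and $B=[-1,1]^{k+1}$. We first show that for each $\epsilon>0$ there is $C_\epsilon$ such that
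\begin{equation}\label{local}
\|\nu\|\le\epsilon r\|\beta\|+C_\epsilon\|e\|
\end{equation}
whenever all the measures are supported in one set $gD_r(B)$. Pushing forward by $x\mapsto D_{1/r}(g^{-1}x)$ preserves total variations and multiplies the last term of \eqref{system} by $r$. So we may take $g=0$ and $r=1$.

Let a superscript $\eta$ denote convolution on the left with a smooth probability density whose support shrinks to $0$ as $\eta\to0$. This operation commutes with $Z_1$ and $Z_2$. By Lemma \ref{folland},
\[
\nu^\eta=u_\eta+f_\eta,\qquad u_\eta=\sum_{i,j}I_iZ_je_{ij}^\eta,\qquad f_\eta=\sum_iI_i\beta_i^\eta.
\]
Fix a smooth $0\le\chi\le1$ which equals $1$ near $B$ and has compact support $B'$. The adjoint $I_i^*$ takes $\chi$ to a smooth function, and $K_i\in L^p_{\rm loc}$. Hence for small $\eta$,
\[
\int\chi\nu^\eta=\|\nu\|,\qquad\Big|\int\chi u_\eta\Big|\le C\|e\|,\qquad\|f_\eta\|_{L^p(B')}\le C\|\beta\|.
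\]
Up to an arbitrarily small mass, $\nu$ lives on a compact null set. Therefore $\nu^\eta\to0$ in Lebesgue measure. With the weak type bound for $u_\eta$, this gives
\[
\limsup_{\eta\to0}\big|\{|f_\eta|>\lambda\}\big|\le C\|e\|/\lambda\qquad(\lambda>0).
\]
Split $\int\chi f_\eta$ according to whether $|f_\eta|>\lambda$, and apply H\"older's inequality. We obtain
\[
\|\nu\|\le C\|e\|+\lambda|B'|+C\|\beta\|\,(\|e\|/\lambda)^{1-1/p}.
\]
Choose $M$ with $CM^{-(1-1/p)}\le\epsilon$ and let $\lambda$ decrease to $M\|e\|$. This proves \eqref{local}.

For the general case, fix a smooth $\varphi\ge0$ supported in $B$ with integral $1$, and put $\varphi_g(x)=r^{-Q}\varphi(D_{1/r}(g^{-1}x))$. For every $x$,
\[
\int\varphi_g(x)\,dg=1,\qquad\int|Z_i\varphi_g(x)|\,dg\le c/r,
\]
where $c$ depends only on $\varphi$. The measures $\varphi_g\nu$ and $\varphi_ge_{ij}$ satisfy \eqref{system} with $\beta_i$ replaced by
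\[
\varphi_g\beta_i+(Z_i\varphi_g)\nu-\sum_j(Z_j\varphi_g)e_{ij}.
\]
Apply \eqref{local} to them and integrate over $g$:
\[
\|\nu\|\le\epsilon r\|\beta\|+2c\epsilon(\|\nu\|+\|e\|)+C_\epsilon\|e\|.
\]
Take $\epsilon=1/(4c)$ and let $r\to0$.
\end{proof}

\begin{lem}\label{rank}
Let $\mu$ be a finite positive measure on $G$ with compact support, and $A$ a bounded Borel field of $2\times2$ matrices. Suppose that $Z_1(A_{i1}\mu)+Z_2(A_{i2}\mu)$ is a finite signed measure for $i=1,2$. Then $\det A=0$ at $\mu$-almost every point of any Lebesgue null Borel set.
\end{lem}

\begin{proof}
It suffices to show that $\mu(E)=0$ for each null set $E$ on which $|\det A|$ is bounded away from zero. For a smooth matrix field $\Phi$, put
\[
\nu=1_E\,\mu,\qquad e=(1_E\,\mathrm{Id}-\Phi A)\mu.
\]
Then $Z_i\nu-\sum_jZ_je_{ij}=\sum_{j,l}Z_j(\Phi_{il}A_{lj}\mu)$, which is a measure by the product rule. Lemma \ref{estimate} gives $\mu(E)\le C\|e\|$. Now let $\Phi$ tend to $1_EA^{-1}$ in $L^1(\mu)$, so that $\|e\|\to0$.
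\end{proof}

The following proposition connects this with Laplace transforms.

\begin{prop}\label{inject}
Let $\Lambda$ be a finite positive measure on $P_b$, let $\sigma:P_b\to[-1,1]$ be Borel, and let $N\subset(0,b)\times\R$ be a Lebesgue null Borel set. There is a Borel function $h:\R^2\to[-1,1]$ such that
\[
\sigma(\theta)=h(s,\LL_\theta(s))
\]
for $(ds\otimes\Lambda)$-almost every $(s,\theta)$ with $(s,\LL_\theta(s))\in N$.
\end{prop}

\begin{proof}
Choose nonnegative $\psi_M\in C_c^\infty(0,b)$ such that the sets $\{\psi_M>0\}$ increase to $(0,b)$. It is enough to find, for each integer $M$, a function $h_M$ that works almost everywhere on $\{\psi_M>0\}\times\{\LL_\theta(b)\le M\}$, for then $h=\limsup h_M$ works.

So assume that $\Lambda$ is carried by $\{\LL_\theta(b)\le M\}$, write $\psi=\psi_M$, and normalize $\psi(s)\,ds\,d\Lambda(\theta)$ to be a probability measure. By Cauchy's estimates, each derivative $\LL_\theta^{(k)}(s)$ is uniformly bounded for $s$ in the support of $\psi$. For $k\ge1$ consider the random variables
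\[
J_k=\big(s,\LL_\theta(s),\dots,\LL_\theta^{(k-1)}(s)\big)\in G,\qquad W=\LL_\theta^{(k)}(s).
\]
Let $\mu$ be the law of $J_k$. Choose bounded Borel $a_l$ with $a_l(J_k)=\E[W^l\mid J_k]$, and put
\[
A=\begin{pmatrix}1&a_1\\a_1&a_2\end{pmatrix}.
\]
For a test function $\varphi$ on $G$, the chain rule gives $\frac{d}{ds}\varphi(J_k)=Z_1\varphi(J_k)+WZ_2\varphi(J_k)$. Integrating by parts in $s$, we find for $l=0,1$ that
\[
\int(a_lZ_1\varphi+a_{l+1}Z_2\varphi)\,d\mu=-\iint\varphi(J_k)\,\frac{d}{ds}(\psi W^l)\,ds\,d\Lambda.
\]
The right side is at most $C\sup|\varphi|$ in absolute value, so Lemma \ref{rank} applies. The set $N\times\R^{k-1}$ is null, and $\det A(J_k)$ is the conditional variance of $W$ given $J_k$. Hence $W=a_1(J_k)$ almost surely on the event $\{J_1\in N\}$.

By induction on $k$, every $\LL_\theta^{(k)}(s)$ agrees almost surely on this event with a Borel function of $J_1$. The map $(s,\theta)\mapsto(s,(\LL_\theta^{(k)}(s))_{k\ge0})$ is Borel, and it is injective by analyticity. So $\sigma(\theta)$ is a Borel function of its value, and composing these functions gives $h$.
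\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
Write $m=\Theta_1-\Theta_2=\sigma|m|$ with $\sigma=\pm1$. Let $\Gamma$ be the image of $ds\otimes|m|$ under $(s,\theta)\mapsto(s,\LL_\theta(s))$, where $0<s<b$. Given a null Borel set $N$, take $h$ from Proposition \ref{inject} with $\Lambda=|m|$. Then
\[
\Gamma(N)=\int_0^b\!\!\int1_N(s,\LL_\theta(s))\,\sigma(\theta)\,dm(\theta)\,ds
=\int_0^b\!\!\int(1_Nh)(s,\LL_\theta(s))\,dm(\theta)\,ds.
\]
The last inner integral vanishes for every $s$, by Lemma \ref{reduce}. So $\Gamma$ has a density on the plane. By Fubini's theorem and uniqueness of disintegrations, $|m|$ is regular.

Finally, $\Theta_1=\Theta_1\wedge\Theta_2+m^+$ and $\Theta_2=\Theta_1\wedge\Theta_2+m^-$, with $m^\pm$ regular. So both singular parts equal that of $\Theta_1\wedge\Theta_2$. If $\Theta_1$ is singular, this common part has mass $1$, and $\Theta_2=\Theta_1$.
\end{proof}

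\subsection{Length Zero is Enough, Finite Length is Not}

Give $P^+$ the bounded Lipschitz metric, which induces weak convergence. By \emph{length} we mean one-dimensional Hausdorff measure for this metric.

\begin{cor}\label{length}
Let $X$ be nonnegative, let $Y$ match $X$, and let $K\subset P^+$ be a Borel set of length zero. Then $\Theta_1$ and $\Theta_2$ agree on all Borel subsets of $K$. In particular, $X$ is determined if $\Theta_1(K)=1$.
\end{cor}

\begin{proof}
Each map $\theta\mapsto\LL_\theta(s)$ is Lipschitz, so it takes $K$ to a null set. By Theorem \ref{riesz}, $|\Theta_1-\Theta_2|(K)=0$.
\end{proof}

This contains Proposition \ref{ez} and covers every set of Hausdorff dimension less than $1$. To see that it is sharp, we compare the sides of a skew quadrilateral with its diagonals.

\begin{prop}\label{quad}
Let $h\ne0$ be a finite signed measure on $[0,\infty)$ of total mass zero. Let $\theta_0\in P^+$ be such that
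\[
\theta_1=\theta_0+h,\quad\theta_2=\theta_0+h*\delta_1,\quad\theta_3=\theta_0+h*\delta_2,\quad\theta_4=\theta_0-h*\delta_1
\]
are positive. Let $\alpha_1$ be a uniform point on one of the segments $[\theta_1,\theta_2]$, $[\theta_2,\theta_3]$, $[\theta_3,\theta_4]$, $[\theta_4,\theta_1]$, each chosen with probability $1/4$. Let $\alpha_2$ be a uniform point on one of $[\theta_1,\theta_3]$, $[\theta_2,\theta_4]$, each chosen with probability $1/2$. Then $Y$ matches $X$, while $\Theta_1$ and $\Theta_2$ are mutually singular.
\end{prop}

\begin{proof}
Put $z=e^{-s}\in(0,1)$. The four Laplace transforms are the images of $1,z,z^2,-z$ under the affine map $v\mapsto\LL_{\theta_0}(s)+v\LL_h(s)$. These four polynomials are affinely independent, and hence so are $\theta_1,\dots,\theta_4$. The six segments therefore meet only at endpoints, which gives mutual singularity.

Let $U[a,c]$ be the uniform law between $a$ and $c$. By Lemma \ref{reduce}, it remains to show that
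\[
U[1,z]+U[z,z^2]+U[z^2,-z]+U[-z,1]=2U[1,z^2]+2U[z,-z].
\]
Integrate a derivative $F'$ against both sides, using $\int F'\,dU[a,c]=(F(a)-F(c))/(a-c)$. The coefficients of $F(1)$, $F(z^2)$ and $F(z)$ agree because
\[
\frac1{1-z}+\frac1{1+z}=\frac2{1-z^2},\quad
\frac1{z^2-z}+\frac1{z^2+z}=\frac2{z^2-1},\quad
\frac1{z-1}+\frac1{z-z^2}=\frac2{2z}.
\]
The last identity, with $-z$ in place of $z$, handles $F(-z)$.
\end{proof}

\begin{rem}
Take $h=(\delta_1-\delta_0)/4$ and $\theta_0$ uniform on $\{0,1,2,3\}$. The vertices are the probability vectors
\[
\tfrac14(0,2,1,1),\quad\tfrac14(1,0,2,1),\quad\tfrac14(1,1,0,2),\quad\tfrac14(1,2,0,1).
\]
This is an elementary nonnegative counterexample to Question \ref{q1}. Here $\PP(X_1=X_2=1)=12/96$ and $\PP(Y_1=Y_2=1)=11/96$.
\end{rem}

\subsection{Exactly How Many Exponents are Needed}

If the aim is to recover the whole mixing measure, a property weaker than singularity is enough, and it is needed for only countably many $s$.

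\begin{defn}
A positive measure on $\R$ has a \textbf{uniform component} if it dominates a positive multiple of Lebesgue measure on some nonempty open interval. For nonnegative $X$, let $E(X)$ be the set of $s>0$ for which the law of $\LL_{\alpha_1}(s)$ has no uniform component.
\end{defn}

Singular laws have no uniform component, and neither do laws with nowhere dense support. By Lemma \ref{reduce}, $E(X)$ depends only on the laws of the $S_n$.

\begin{thm}\label{blaschke}
A nonnegative exchangeable sequence $X$ is determined if
\[
\sum_{s\in E(X)}\frac{s}{1+s^2}=\infty.
\]
Conversely, every $E\subset(0,\infty)$ for which this sum is finite equals $E(X)$ for some nonnegative exchangeable $X$ that is not determined.
\end{thm}

Call a finite signed measure $m$ on $P^+$ \emph{invisible} if $\int\LL_\theta(t)^n\,dm(\theta)=0$ for all $t>0$ and all integers $n\ge0$. The next lemma lets us condition on $\LL_\theta(s)$ without losing this property.

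\begin{lem}\label{condition}
Let $m$ be invisible and $s>0$. Suppose that the image $\nu$ of $|m|$ under $\theta\mapsto\LL_\theta(s)$ has no uniform component. Then $g(\LL_\theta(s))\,m$ is invisible for every bounded Borel $g$.
\end{lem}

\begin{proof}
The function $\Delta_\theta(\epsilon)=\LL_\theta(s+\epsilon)-\LL_\theta(s)$ is holomorphic and bounded by $2$ on $\Re\epsilon>-s$. Let $c_{j,k}(\theta)$ be the coefficient of $\epsilon^k$ in $\Delta_\theta(\epsilon)^j/j!$. It is bounded in $\theta$ and vanishes for $j>k$. Let $\rho_{j,k}$ be the image of $c_{j,k}m$ under $\theta\mapsto\LL_\theta(s)$. This is a signed measure on $[0,1]$, and $|\rho_{j,k}|\le C_{j,k}\nu$.

For every polynomial $F$ we have $\int F(\LL_\theta(s)+\Delta_\theta(\epsilon))\,dm=0$. Taking the coefficient of $\epsilon^k$ gives $\sum_{j\le k}\int F^{(j)}d\rho_{j,k}=0$. Polynomials are dense in $C^k[0,1]$, so
\[
\sum_{j=0}^k(-1)^j\rho_{j,k}^{(j)}=0
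\]
as distributions on $\R$. Suppose that some $\rho_{j,k}$ is nonzero. For this $k$, let $l$ be the largest such $j$. Clearly $l\ge1$. Integrating $l$ times from $-\infty$ expresses $\rho_{l,k}$ as a linear combination of primitives, of order at least one, of the measures $\rho_{j,k}$ with $j<l$. So $\rho_{l,k}$ has a right-continuous density. This density is not identically zero, so its absolute value is bounded away from zero on an interval. Then $\nu$ has a uniform component, a contradiction.

Thus all $\rho_{j,k}$ vanish. For each $g$ and $j$, the holomorphic function
\[
\epsilon\mapsto\int g(\LL_\theta(s))\,\Delta_\theta(\epsilon)^j\,dm(\theta)
\]
has zero Taylor series, so it vanishes for all $\epsilon>-s$. Expand $\LL_\theta(s+\epsilon)^n=(\LL_\theta(s)+\Delta_\theta(\epsilon))^n$, and apply this with $g(v)v^{n-j}$ in place of $g(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blaschke}]
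We use Blaschke's theorem: the positive zeros of a nonzero bounded holomorphic function on $\Re z>0$ satisfy $\sum s/(1+s^2)<\infty$.

Choose distinct $s_1,s_2,\ldots\in E(X)$ with divergent sum. Let $Y$ match $X$. Then $Y$ is nonnegative and $m=\Theta_1-\Theta_2$ is invisible. The image of $\Theta_1+\Theta_2$ under $\theta\mapsto\LL_\theta(s_i)$ is twice the law of $\LL_{\alpha_1}(s_i)$. So Lemma \ref{condition} applies at $s_i$ to every invisible measure whose variation is at most a multiple of $\Theta_1+\Theta_2$. By induction, $\prod_{i\le r}g_i(\LL_\theta(s_i))\,m$ is invisible for all bounded Borel $g_i$, and in particular has total mass zero. Thus $\Theta_1$ and $\Theta_2$ have the same image under $\theta\mapsto(\LL_\theta(s_i))_{i\ge1}$. This map is injective by Blaschke's theorem, so $\Theta_1=\Theta_2$.

For the converse, form the convergent Blaschke product
\[
B(z)=\prod_{s\in E,\,s\le1}\frac{z-s}{z+s}\ \prod_{s\in E,\,s>1}\frac{s-z}{s+z},
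\qquad\text{and let}\quad F(z)=\frac{z^2B(z)}{(1+z)^4}.
\]
On $\Re z>0$ we have $|B|\le1$, and the zero set of $B$ is $E$. Also $B$ is holomorphic across the imaginary axis away from $0$, with
\[
|B'(it)|\le\sum_{s\in E}\frac{2s}{s^2+t^2}\le C(1+t^{-2}).
\]
So $F$ belongs to the Hardy space $H^2$ of the half-plane, and $t\mapsto F(it)$ is Lipschitz with square integrable derivative. By the Paley--Wiener and Plancherel theorems, $F$ is the Laplace transform of a function $h$ on $(0,\infty)$ with $(1+x)h\in L^2$. Hence $h\in L^1$. It is real because $F$ is real on $(0,\infty)$, and $\int h=F(0+)=0$.

Multiply $h$ by a constant so that $\int|h|=1/3$, and apply Proposition \ref{quad} with $\theta_0=|h|*(\delta_0+\delta_1+\delta_2)$. The resulting $X$ is not determined. The variable $\LL_{\alpha_1}(s)$ is constant for $s\in E$, and for $s\notin E$ its law is a mixture of nondegenerate uniform laws. So $E(X)=E$.
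\end{proof}

\section{The Signed Exchangeability Problem}

For a finite complex measure or integrable function $\sigma$, put $\widehat\sigma(t)=\int e^{itx}d\sigma(x)$. Then $Y$ matches $X$ if and only if
\begin{equation}\label{chf}
\E[\widehat{\alpha}_1(t)^n]=\E[\widehat{\alpha}_2(t)^n]\qquad(t\ge0,\ n\ge1),
\end{equation}
and in that case \eqref{chf} holds for all real $t$. The moments of a complex random variable do not determine its law, so this information is weaker than that of Lemma \ref{reduce}.

\begin{defn}
A bounded nonincreasing function $\tau\ge0$ on $(0,\infty)$ is \textbf{thin} if
\[
\int_1^\infty\frac{\log\tau(x)}{x^2}\,dx=-\infty,
\]
where $\log0=-\infty$. A measurable $f\ge0$ on $\R$ is \textbf{thick} if
\[
\int_\R\frac{\log\min(f(x),1)}{1+x^2}\,dx>-\infty.
\]
The left tail of a measure $\sigma$ is $\tau_\sigma(x)=|\sigma|((-\infty,-x])$.
\end{defn}

A tail that equals $e^{-x/\log x}$ for large $x$ is thin, although it has no exponential moment. If $\tau$ is thin, then so is any tail that is eventually bounded by $Cx\,\tau(cx)^\gamma$, where $C,c,\gamma>0$. We quote two classical theorems.

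\begin{lem}[Paley and Wiener {\cite[Theorem XII]{PW}}]\label{pw}
If $u\in L^1\cap L^2$ is nonzero and vanishes on a half-line, then $|\widehat u|$ is thick. If $f\in L^1\cap L^2$ is thick, then there is a complex function $g$ with $|g|=f$ and $\widehat g=0$ on $(-\infty,0]$.
\end{lem}

\begin{lem}[Beurling; see {\cite[Chapter VII]{K}}]\label{beurling}
If $\tau_\sigma$ is thin and $\widehat\sigma$ vanishes on a nonempty open interval, then $\sigma=0$.
\end{lem}

\subsection{One Thin Tail is Enough}

\begin{thm}\label{finite}
Let $X$ be a mixture of finitely many iid sequences. If at least one of the functions $\PP(X_1\le-x)$ and $\PP(X_1\ge x)$ is thin, then $X$ is determined.
\end{thm}

Nothing is assumed about the other tail or about the competing sequence. The point of the proof is that convolution squares of real measures cannot cancel when one tail is thin.

\begin{lem}\label{squares}
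Let $H$ be a random real signed measure such that $\|H\|$ is bounded and $\tau=\E\tau_H$ is thin. If $\E[\widehat H(t)^2]=0$ for all real $t$, then $H=0$ almost surely.
\end{lem}

\begin{proof}
Assume that $\|H\|\le1$. For $R>0$ put
\[
F_R(z)=\int_{(-R,\infty)}e^{-z(x+R)}\,dH(x),\qquad\Re z\ge0.
\]
This function is continuous, bounded by $1$, and holomorphic in the interior. On the imaginary axis,
\begin{equation}\label{truncate}
|F_R(-it)-e^{itR}\widehat H(t)|\le\tau_H(R).
\end{equation}
Hence $|\E[F_R(z)^2]|\le2\tau(R)$ on that axis, and by the Phragm\'en--Lindel\"of principle on the whole half-plane. For $s>0$ the variable $F_R(s)$ is real. Therefore
\begin{equation}\label{small}
\E|F_R(s)|\le\sqrt{2\tau(R)}\qquad(s>0).
\end{equation}

We return to the imaginary axis by a change of contour, in the manner of Beurling's proof of Lemma \ref{beurling}. Let $\xi$ be any random variable with $|\xi|\le1$, and put
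\[
u(t)=1_{\{t>0\}}\,(1-it)^{-2}\,\E[\xi\widehat H(t)].
\]
Cauchy's theorem in a quadrant gives
\[
\int_0^\infty\frac{F_R(-it)}{(1-it)^2}\,dt=i\int_0^\infty\frac{F_R(s)}{(1+s)^2}\,ds.
\]
Multiply by $\xi$, take expectations, and use \eqref{truncate} and \eqref{small}. We get
\[
|\widehat u(R)|\le\tfrac\pi2\tau(R)+\sqrt{2\tau(R)}\le4\sqrt{\tau(R)}\qquad(R>0).
\]
So $|\widehat u|$ is not thick, and $u=0$ by Lemma \ref{pw}. Since $\xi$ was arbitrary, $\widehat H(t)=0$ almost surely for each $t>0$. As $\widehat H$ is continuous and $H$ is real, $H=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\alpha_1$ take the distinct values $\mu_1,\dots,\mu_k$ with probabilities $p_j>0$, and put $\mu=\sum p_j\mu_j$. After a reflection we may assume that $\tau_\mu$ is thin. Let $Y$ match $X$, so that $\E\alpha_2=\mu$. Define
\[
H=(\alpha_2-\mu_1)*\dots*(\alpha_2-\mu_k).
\]
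For fixed $t$, \eqref{chf} shows that every complex polynomial has the same expectation at $\widehat\alpha_1(t)$ as at $\widehat\alpha_2(t)$. The polynomial $\prod_j(w-\widehat\mu_j(t))^2$ gives $\E[\widehat H(t)^2]=0$. Also $\|H\|\le2^k$, and
\[
\E\tau_H(x)\le2^{k-1}\sum_j\big(\E\tau_{\alpha_2}(x/k)+\tau_{\mu_j}(x/k)\big)\le C\tau_\mu(x/k).
\]
By Lemma \ref{squares}, $H=0$ almost surely.

By Markov's inequality and the Borel--Cantelli lemma, almost surely $\tau_{\alpha_2}(2^i)\le2^i\tau_\mu(2^i)$ for all large $i$. Then $\tau_{\alpha_2}(x)\le x\,\tau_\mu(x/2)$ for large $x$, so every $\alpha_2-\mu_j$ has a thin left tail. Since $H=0$, the $k$ closed sets $\{\widehat\alpha_2=\widehat\mu_j\}$ cover $\R$, and one of them contains an interval. Lemma \ref{beurling} now shows that $\alpha_2\in\{\mu_1,\dots,\mu_k\}$ almost surely.

Let $q_j=\PP(\alpha_2=\mu_j)$. By Lemma \ref{beurling} again, the closed sets $\{\widehat\mu_i=\widehat\mu_j\}$ with $i\ne j$ are nowhere dense. So the numbers $\widehat\mu_j(t)$ are distinct for some $t$. We have $\sum_j(p_j-q_j)\widehat\mu_j(t)^n=0$ for all $n\ge0$, and a Vandermonde determinant gives $p_j=q_j$.
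\end{proof}

\subsection{Two Thick Tails Spoil Uniqueness}

The next construction perturbs a law by a Hardy space function, as in the usual proof of Krein's criterion for an indeterminate moment problem. A uniform random phase then hides the perturbation from all convolution powers at once.

\begin{prop}\label{fake}
Suppose that a probability measure $\mu$ dominates $f(x)\,dx$ for some thick $f$. Then the iid sequence with law $\mu$ is matched by an exchangeable sequence that is not iid.
\end{prop}

\begin{proof}
Replace $f$ by $\min(f,(1+x^2)^{-1})$, which is still thick, and take $g$ from Lemma \ref{pw}. Let $\zeta$ be uniform on the unit circle, and put
\[
\alpha_2=\mu+\Re(\zeta g(x))\,dx.
\]
Since $|g|=f$ and $\widehat g(0)=0$, this is a probability measure. It is not constant, so the sequence it directs is not iid. For $t\ge0$ we have $\widehat\alpha_2(t)=\widehat\mu(t)+\zeta\widehat g(t)/2$. All positive powers of $\zeta$ have mean zero, so $\E[\widehat\alpha_2(t)^n]=\widehat\mu(t)^n$. This is \eqref{chf}.
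\end{proof}

\begin{cor}
Let $w:(0,\infty)\to[0,1]$ be nonincreasing. The following are equivalent:
\begin{enumerate}
\item $w$ is thin.
\item Every finite mixture with $\PP(X_1\le-x)\le w(x)$ for $x\ge1$ is determined.
\item Every iid sequence with $\PP(|X_1|\ge x)\le w(x)$ for $x\ge1$ is determined.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{finite} shows that (1) implies (2), and (2) clearly implies (3). Suppose that $w$ is not thin. For a suitable $c>0$,
\[
f(x)=\frac{w(\max(|x|,1))}{4(1+x^2)}+c\,1_{[-1,1]}(x)
\]
is a thick probability density which obeys the bound in (3). So (3) fails by Proposition \ref{fake}.
\end{proof}

\begin{thm}\label{krein}
Let $X$ be iid with a unimodal density $f$, and suppose that $\E|X_1|^\gamma<\infty$ for some $\gamma>0$. Then $X$ is determined if and only if
\[
\int_\R\frac{\log f(x)}{1+x^2}\,dx=-\infty.
\]
\end{thm}

\begin{proof}
Since $\log^+f\le f$, the integral is finite exactly when $f$ is thick. In that case Proposition \ref{fake} applies.

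Otherwise, translate the mode to $0$, and reflect if necessary so that the integral over $(-\infty,0)$ diverges. If $f(-x)=0$ for some $x>0$, then the left tail eventually vanishes, so it is thin. If not, monotonicity shows that the divergence occurs at $-\infty$. For $x,y>0$,
\[
\PP(X_1\le-x)\le yf(-x)+y^{-\gamma}\,\E|X_1|^\gamma.
\]
The choice $y=f(-x)^{-1/(1+\gamma)}$ gives $\PP(X_1\le-x)\le Cf(-x)^{\gamma/(1+\gamma)}$, so the left tail is again thin. Theorem \ref{finite} completes the proof.
\end{proof}

For example, suppose that $f$ is proportional to $e^{-|x|^a}$ for $x<0$ and to $e^{-x^c}$ for $x>0$, where $a,c>0$. Then the iid sequence is determined exactly when $\max(a,c)\ge1$. No iid Student sequence is determined.

\section{The Continuous Time Problem}

\v Cern\'y's version of Question \ref{q1}, studied in \cite{L}, concerns mixtures of L\'evy processes. Call such a mixture $(S_t)_{t\ge0}$ \emph{determined} if every mixture of L\'evy processes $(T_t)_{t\ge0}$ with $S_t=_dT_t$ for all $t$ has the law of $(S_t)_{t\ge0}$.

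The law of a L\'evy process is fixed by its law at time $1$. So the mixing measure of $(S_t)$ can be identified with that of the exchangeable sequence $X_j=S_j-S_{j-1}$, and all our positive results carry over. In particular, for every mixture of subordinators, the marginals at integer times determine the singular part of the mixing measure.

\subsection{The Stable Case}

\begin{prop}
A L\'evy process whose L\'evy measure dominates $f(x)\,dx$ for some thick $f$ is not determined. A stable L\'evy process is determined if and only if it does not have jumps of both signs.
\end{prop}

\begin{proof}
Write $\E e^{iuS_t}=e^{t\Psi(u)}$, and take $g$ and $\zeta$ as in the proof of Proposition \ref{fake}. Adding $\Re(\zeta g)\,dx$ to the L\'evy measure leaves it positive. Hence
\[
\Psi_\zeta(u)=\Psi(u)+\int(e^{iux}-1)\,\Re(\zeta g(x))\,dx
\]
is a nonconstant random L\'evy exponent. For $u\ge0$ it equals $\Psi(u)+\zeta\widehat g(u)/2$, so $\E e^{t\Psi_\zeta(u)}=e^{t\Psi(u)}$ for every $t\ge0$. This proves the first claim.

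A stable process with jumps of both signs has L\'evy density $c_\pm|x|^{-1-a}$ on the two half-lines, with $c_\pm>0$, and this is thick. A L\'evy process with no negative jumps satisfies $\E e^{-S_1}<\infty$ \cite[Theorem 25.17]{S}. Its left tail at time $1$ is therefore thin, and Theorem \ref{finite} applies. The case of no positive jumps is symmetric.
\end{proof}

\end{document}
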